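\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{Existence and Uniqueness for Networks of\\ Interacting Nonlinear Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
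In continuous time, Townsend's problem of forecasting the forecasts of others becomes a system of nonlinear filters, each of which drives the observations of the rest. It is shown that this system has exactly one solution in law, for all time and on finite or infinite networks, when the interactions are uniformly Lipschitz, the static game is a contraction and the fundamentals have sub-Gaussian tails. No linear, Gaussian or Markov structure is needed, and the endogenous signals may be arbitrarily precise. In particular, a linear Gaussian model of this kind has a linear equilibrium and no other. With bounded coefficients, forward-looking agents are covered under an explicit restriction on how far they look ahead, and the order of this restriction is sharp. For finite bounded systems the solution is strong. The proofs rely on relative entropy estimates whose constants do not depend on the size of the network.
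\end{abstract}

\section{Introduction}

When agents act on their beliefs and watch each other act, the statistical experiment facing each of them is determined by the inferences of the others. Townsend \cite{Townsend} called this \emph{forecasting the forecasts of others}. The hierarchy of beliefs about beliefs does not close, and even his original linear model has an infinite-dimensional state \cite{CJ}. The first question about such an economy is whether it has one and only one equilibrium. The available answers rest on linear Gaussian structure, or concern a single observer. Here the question is answered for nonlinear economies in continuous time, with signals observed in white noise from a fixed initial date.

Let $V$ be a countable set of agents and $S$ a countable set of signals. All exogenous randomness is collected in a random element $\xi$ with law $\pi$ on a Polish space $\Xi$. It may contain the whole path of the fundamentals and of any number of exogenous private or public signals. The canonical space is $\Omega:=\Xi\times C_0([0,\infty);\bR)^S$, where $C_0$ denotes continuous paths started at zero, and its coordinates are $(\xi,Y)$. For $A\subset S$, the filtration $\bF^A$ is given by $\cF^A_t:=\sigma(\xi,Y^s_u:s\in A,\,u\le t)$, and $\bF:=\bF^S$. Agent $i$ has a left-continuous filtration $\cG^i_t\subset\sigma(\xi)$ and observes a finite set $O_i\subset S$ of signals. Her information is therefore
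\[
\cI^i_t:=\cG^i_t\vee\sigma(Y^s_u:s\in O_i,\ u\le t).
\]
The object of study is the system
\begin{equation}\label{eq:system}
\begin{aligned}
dY^s_t&=h^s_t(m)\,dt+dW^s_t,&& s\in S,\\
m^i_t&=\E[\varphi^i_t(m)\mid\cI^i_t],&& i\in V.
\end{aligned}
\end{equation}
The $W^s$ are independent Brownian motions, independent of $\xi$, and the forecasts $m^i$ take values in $\bR^d$. There are two difficulties. The conditioning filtrations are generated by the solution, and conditional expectation is not continuous in the conditioning variable. Also, when $S$ is infinite, the law of $Y$ is typically singular with respect to Wiener measure, so no global Girsanov density is available.

\begin{definition}[Local Function]
Let $E\subset S$ be finite and $\ell\ge0$. A function $f(t,\omega,x)$ on $[0,\infty)\times\Omega\times(\bR^d)^V$ is \emph{$(E,\ell)$-local} if it is $\bF^E$-progressive for each $x$ and
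\[
|f(t,\omega,x)-f(t,\omega,\bar x)|\le\ell\sum_{j\in J}w_j|x^j-\bar x^j|
\]
for a finite set $J\subset V$ with $\bigcup_{j\in J}O_j\subset E$ and weights $w_j\ge0$ with $\sum_jw_j\le1$.
\end{definition}

The following structure is assumed unless the contrary is stated.

\begin{assumption}[Interactions]\label{ass:structure}
There are $k\in\bN$, $L\ge0$, $r\in[0,1)$, a probability measure $\nu$ on $[0,\infty)$ and probability vectors $\kappa^s,\kappa^i$ on $\bN$ such that
\[
h^s_t(m)=\sum_e\kappa^s_e\,h^{s,e}(t,\omega,m_t),\qquad
\varphi^i_t(m)=\sum_e\kappa^i_e\int\varphi^{i,e}_\tau(t+\tau,\omega,m_{t+\tau})\,\nu(d\tau).
\]
The \emph{term} $h^{s,e}$ is $(E_{s,e},L)$-local. The \emph{term} $\varphi^{i,e}_\tau$ is $(E_{i,e},r)$-local and jointly measurable in $\tau$ and its arguments, and $O_i\subset E_{i,e}$. Each of the sets $E_{s,e}$ and $E_{i,e}$ has at most $k$ elements.
\end{assumption}

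The condition $r<1$ is the usual contraction condition for the static game. Without it, uniqueness fails even when all information is exogenous. The constant $L$ is the gain with which forecasts enter the signals. A signal may average infinitely many forecasts and be seen by infinitely many agents. A signal that nobody sees serves as an endogenous hidden state. Agents are called \emph{myopic} if $\nu=\delta_0$.

\paragraph{First Key Result: See Theorem \ref{thm:unbounded}.}
Let the agents be myopic, and let the terms evaluated at $x=0$ be dominated by uniformly sub-Gaussian functions of $\xi$. Then \eqref{eq:system} has a unique weak solution on $[0,\infty)$, for all values of $k$, $L$ and $r<1$. If the model is linear and Gaussian, so is this solution (Corollary \ref{cor:gauss}).

\medskip
The proof passes through bounded coefficients, for which agents may also look ahead.

\paragraph{Second Key Result: See Theorem \ref{thm:bounded}.}
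Suppose that $|h^{s,e}|\le M$ and $|\varphi^{i,e}_\tau|\le K$. There is a unique weak solution if, for some $\beta>kM^2$,
\begin{equation}\label{eq:theta}
\vartheta:=\bigg(r+3KL\sqrt{\frac{k}{\beta-kM^2}}\bigg)\int e^{\beta\tau}\,\nu(d\tau)<1.
\end{equation}
This always holds for myopic agents. For exponential $\nu$ it holds when the discount rate is large.

\medskip
A weak solution could contain randomness that is not present in the shocks $(\xi,W)$. The next result excludes this.

\paragraph{Third Key Result: See Theorem \ref{thm:strong}.}
In the setting of the second result, let $S$ and $V$ be finite and let the signals enter the coefficients only through the forecasts. Then pathwise uniqueness holds, and the solution is a non-anticipating function of $(\xi,W)$.

\paragraph{Fourth Key Result: See Propositions \ref{prop:patient} and \ref{prop:infinity}.}
In a two-agent model with $\nu=\delta_\tau$, condition \eqref{eq:theta} gives uniqueness for small $L^2\tau$, and uniqueness fails for large $L^2\tau$. On an infinite network, uniqueness can fail for myopic agents if the gains are unbounded.

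\medskip
Earlier work comes from two directions, economics and stochastic analysis.

In economics, linear Gaussian models have been solved by frequency-domain and state-space methods, see Sargent \cite{Sargent}, Kasa \cite{Kasa}, Nimark \cite{Nimark}, Rondina and Walker \cite{RW}, Huo and Takayama \cite{HT} and Chahrour and Jurado \cite{CJ}. In continuous time, Amador and Weill \cite{AW} study Gaussian learning from noisy observations of the average action. Babichenko \cite{Babichenko} characterises linear equilibria of finite-player linear-quadratic games as fixed points in impulse response functions. These analyses use linear filtering formulae and work within linear strategies.

In stochastic analysis, the closest work is that of Buckdahn, Li and Ma \cite{BLM}. They prove weak existence and uniqueness for an equation with bounded coefficients that depend on the conditional law given a single endogenous observation, under a structural assumption on the observation drift. They also let the diffusion coefficient of the state depend on the filter, which is not allowed here. A linear equation of this type appears in \cite{MSZ}. No general well-posedness theorem appears to be available for two or more nonlinear filters with different endogenous filtrations.

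Several known techniques are used below. The comparison of two solutions through Girsanov densities is due to Mishura and Veretennikov \cite{MV}. It was put in entropy form by Lacker \cite{Lacker18}, and applied to conditional laws given a common noise by Hammersley, \v{S}i\v{s}ka and Szpruch \cite{HSS}. The hierarchy of marginal entropies in Lemma \ref{lem:entropy} is of the type introduced by Lacker \cite{Lacker23} and extended to networks by Lacker, Yeung and Zhou \cite{LYZ}. The compactness argument of Lemma \ref{lem:frozen} follows \cite{DR,LRW}. Interpolating between two solutions to exploit Sobolev regularity is a standard device, see \cite{FF}.

The contribution of this paper is thus a well-posedness theory for nonlinear interacting filters, with estimates independent of the number of agents. Three neighbouring questions are not addressed: stationary equilibria with an infinite past, prices observed without noise, and deliberate manipulation of signals by large long-lived players. Strong solvability is proved only for finite systems with bounded coefficients.

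\subsection{Definitions of Solutions}

Let $R$ be the measure on $\Omega$ under which $\xi\sim\pi$ and the $Y^s$ are independent Brownian motions, independent of $\xi$. A \emph{profile} is a family $m=(m^i)_{i\in V}$ in which $m^i$ is $(\cI^i_t)$-predictable. Conditional expectations of processes are always taken in their predictable versions. As the filtrations are left-continuous, these are versions of the conditional expectation at every time.

A probability measure $P$ \emph{has drift} $b=(b^s)_{s\in S}$ if $\xi\sim\pi$ under $P$, each $b^s$ is $\bF$-progressive with $\E_P\int_0^T|b^s_t|^2dt<\infty$ for all $T$, and the processes $W^s:=Y^s-\int_0^\cdot b^s_t\,dt$ are independent $\bF$-Brownian motions. The last requirement is equivalent to
\begin{equation}\label{eq:mp}
\E_P\bigg[F\Big(f(Y^A_t)-f(Y^A_u)-\int_u^t\Big(\tfrac12\Delta f+\sum_{s\in A}b^s_v\,\partial_sf\Big)(Y^A_v)\,dv\Big)\bigg]=0
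\end{equation}
for all finite $A$, $u<t$, $f\in C_c^\infty(\bR^A)$ and bounded $\cF^A_u$-measurable $F$.

\begin{definition}[Weak Solution]\label{def:weak}
A \emph{weak solution} of \eqref{eq:system} is a probability measure $P$ on $\Omega$ and a profile $m$ such that:
\begin{enumerate}
\item[i)] $\sup_{i\in V}\sup_{t\le T}\E_P|m^i_t|^2<\infty$ for every $T$;
\item[ii)] $P$ has drift $h(m)$;
\item[iii)] $m^i_t=\E_P[\varphi^i_t(m)\mid\cI^i_t]$ a.s., for all $i$ and $t$.
\end{enumerate}
It is \emph{unique} if every weak solution $(\bar P,\bar m)$ has $\bar P=P$ and $\bar m^i_t=m^i_t$ a.s.\ for all $i$ and $t$.
\end{definition}

Condition i) excludes growing solutions of static equations such as $m^i=rm^{i+1}$. Working on $\Omega$ loses nothing: on any other space the forecasts are functionals of $(\xi,Y)$, so the solution can be transferred to $\Omega$. For myopic agents, solutions on $[0,T]$ are defined in the same way, with $P$ a measure on $\cF_T$.

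\begin{definition}[Strong Solution]
A weak solution is \emph{strong} if $Y$ is adapted to the completed filtration generated by $\xi$ and $W$.
\end{definition}

\subsection{Associated Economies}

Let $\theta_t=\theta_t(\xi)$ be a fundamental. In the following examples each agent takes the law of the signals as given, which is the appropriate equilibrium notion for agents who are myopic or individually negligible.

\emph{Learning on a network.} Take $S=V$, $O_i=\{i\}$, any stochastic matrix $(p_{ij})$ and a Lipschitz function $a$. Then
\[
h^i_t=\sum_jp_{ij}\,a(m^j_t),\qquad\varphi^i_t=(1-r)\theta_t+r\sum_jp_{ij}\,m^j_t
\]
satisfy Assumption \ref{ass:structure} with $k=2$.

\emph{A continuum of agents.} A representative agent $1$ sees a public signal $Y^0$ and a private signal $Y^1$. Their drifts are Lipschitz functions of $\theta_t$ and of the average action $\bar a_t$. She plays $m^1_t=\E[f(\theta_t,\bar a_t)\mid\cI^1_t]$, where $f$ is $\alpha$-Lipschitz in its second argument and $0<\alpha<1$. As usual, $\bar a_t$ is the conditional expectation of $m^1_t$ given the aggregate shocks and the public signal. Give this information to an auxiliary agent $0$, and set
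\[
\varphi^0_t=\sqrt\alpha\,m^1_t,\qquad\varphi^1_t=f(\theta_t,m^0_t/\sqrt\alpha).
\]
Then $\bar a=m^0/\sqrt\alpha$, and the economy is a system \eqref{eq:system} with two agents, $k=2$ and $r=\sqrt\alpha$. An exponential $\nu$ allows actions to depend on present values, provided that the aggregation is written without look-ahead, for instance as the network average of the first example.

\emph{Concave payoffs.} Let agent $i$ choose $a^i$ in a compact interval, with projection $\Pi$, to maximise the conditional expectation of a smooth concave payoff $u^i(\theta_t,a)$. The first-order condition reads $a^i=\Pi m^i$ with $\varphi^i=a^i+\eta\,\partial_iu^i(\theta_t,a)$, for any $\eta>0$. For finitely many agents and bounded second derivatives, a small $\eta$ gives $r<1$ if $\inf(-\partial^2_{ii}u^i)>\sum_{j\ne i}\sup|\partial^2_{ij}u^i|$ for every $i$.

\section{Weak Existence and Uniqueness}

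\subsection{Assumptions}

The two theorems of this section use one of the following assumptions each.

\begin{assumption}[Bounded Coefficients]\label{ass:bounded}
There are $M,K>0$ such that $|h^{s,e}|\le M$ and $|\varphi^{i,e}_\tau|\le K$, and \eqref{eq:theta} holds for some $\beta>kM^2$.
\end{assumption}

\begin{assumption}[Sub-Gaussian Coefficients]\label{ass:subg}
The agents are myopic. For every term $f$ and time $t$ there is a function $\Theta^f_t$ of $\xi$ with $|f(t,\omega,0)|\le\Theta^f_t(\xi)$. For every $T$ there is $C_T<\infty$ such that $\|\Theta^f_t\|_{L^p(\pi)}\le C_T\sqrt p$ for all terms $f$, all $t\le T$ and all $p\ge2$.
\end{assumption}

\subsection{Auxiliary Lemmas}

For finite $A\subset S$, write $H_A(t)=H_A(t;P|Q)$ for the relative entropy of $P$ with respect to $Q$ on $\cF^A_t$. Call $c$ a \emph{local drift bounded by $M$} if $c^s=\sum_e\kappa^s_ec^{s,e}$, where $c^{s,e}$ is $\bF^{E_{s,e}}$-progressive and $|c^{s,e}|\le M$.

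\begin{lemma}[Local Entropy Estimate]\label{lem:entropy}
Let $Q$ have a local drift $c$ bounded by $M$, let $P$ have drift $b$, and let $\beta>kM^2$. Suppose that $\|b^s_t-c^s_t\|_{L^2(P)}\le ae^{\beta t}$ for all $s\in S$ and $t\le T<\infty$. Then, for all finite $A$ and $t\le T$,
\[
H_A(t;P|Q)\le|A|\,z(t),\qquad z(t):=\frac{a^2e^{2\beta t}}{2(\beta-kM^2)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:girsanov}, $H_A$ is absolutely continuous, $H_A(0)=0$, and $H_A(t)\le C|A|$ on $[0,T]$ with $C$ independent of $A$. For almost every $t$,
\begin{align*}
H_A'(t)&=\frac12\sum_{s\in A}\E_P\big|\E_P[b^s_t|\cF^A_t]-\E_Q[c^s_t|\cF^A_t]\big|^2\\
&\le\sum_{s\in A}\E_P|b^s_t-c^s_t|^2+\sum_{s\in A}\sum_e\kappa^s_e\,\E_P\big|\E_P[c^{s,e}_t|\cF^A_t]-\E_Q[c^{s,e}_t|\cF^A_t]\big|^2\\
&\le|A|a^2e^{2\beta t}+2M^2\sum_{s\in A}\sum_e\kappa^s_e\big(H_{A\cup E_{s,e}}(t)-H_A(t)\big).
\end{align*}
The first inequality uses Jensen's inequality and the second is Lemma \ref{lem:pinsker}. Since $z'=a^2e^{2\beta t}+2kM^2z$ and $|A\cup E_{s,e}|\le|A|+k$, the functions $U_A:=H_A-|A|z$ satisfy $U_A(0)\le0$ and
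\begin{equation}\label{eq:U}
U_A'+2M^2|A|\,U_A\le2M^2\sum_{s\in A}\sum_e\kappa^s_e\,U_{A\cup E_{s,e}}.
\end{equation}
Fix $\alpha>2M^2(2k+k^2)$. Let $\varpi$ be the supremum of $e^{-\alpha t}U_A(t)/|A|^2$ over $t\le T$ and non-empty finite $A$. It is at most $C$. Suppose that $\varpi>0$. For $|A|=n$, the right side of \eqref{eq:U} is at most $2M^2n(n+k)^2\varpi e^{\alpha t}$, and integration gives
\[
\frac{e^{-\alpha t}U_A(t)}{n^2}\le q_n\varpi,\qquad q_n:=\frac{2M^2(n+k)^2}{n(\alpha+2M^2n)}<1.
\]
The left side is also at most $C/n$. Hence $\varpi\le\max\{C/N,\ \varpi\max_{n\le N}q_n\}$ for every $N$, which is false for large $N$. Therefore $\varpi\le0$.
\end{proof}

\begin{lemma}[The Equation with Frozen Forecasts]\label{lem:frozen}
For every bounded local drift $c$, exactly one probability measure has drift $c$.
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{lem:entropy} with $a=0$. For existence, take finite sets $S_n\uparrow S$. Girsanov's theorem gives a measure $P_n$ with drift $(c^s\one_{s\in S_n})_s$. By Lemma \ref{lem:girsanov}, for each finite $A$ and each $t$, the densities of the $P_n$ on $\cF^A_t$ are bounded in $L^2(R)$. Along a diagonal subsequence they all converge weakly. The limits are consistent and extend to a measure $P$ by Kolmogorov's theorem. With $b=c$, the random variable in \eqref{eq:mp} has mean zero under $P_n$ once $A\subset S_n$. It is a uniform limit of bounded variables that each depend on $\xi$ and finitely many signals up to time $t$. It therefore has mean zero under $P$.
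\end{proof}

Under Assumption \ref{ass:bounded}, $h(n)$ is a local drift bounded by $M$ for every profile $n$. Let $P^n$ be the measure with this drift, and define the profile $\Gamma n$ by
\[
(\Gamma n)^i_t:=\E_{P^n}[\varphi^i_t(n)\mid\cI^i_t],
\]
in a version bounded by $K$. The weak solutions are the pairs $(P^m,m)$ with $\Gamma m=m$. Set
\[
\|m\|_{P}:=\sup_{i,t}e^{-\beta t}\|m^i_t\|_{L^2(P)},\qquad
\chi:=\sqrt{\frac{k}{2(\beta-kM^2)}},\qquad
\Lambda:=\int e^{\beta\tau}\nu(d\tau).
\]
Since $\Lambda\ge1$ and $1+\sqrt2<3$, the constant $\vartheta_0:=\Lambda(r+\sqrt2KL\chi)$ satisfies
\begin{equation}\label{eq:constants}
\vartheta_0+2KL\chi\le\vartheta<1.
\end{equation}

\begin{lemma}[Comparison of Forecasts]\label{lem:compare}
Let Assumption \ref{ass:bounded} hold. Let $m,n$ be profiles, and let $P$ have a drift $b$ with $\|b^s_t-h^s_t(m)\|_{L^2(P)}\le\varepsilon$ for all $s$ and $t$. If $D:=\|m-n\|_P$ is finite, then
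\begin{align}
H_A(t;P|P^n)&\le\frac{|A|}{k}\,\chi^2(LD+\varepsilon)^2e^{2\beta t},\label{eq:H}\\
\big\|\E_P[\varphi^i_t(m)|\cI^i_t]-(\Gamma n)^i_t\big\|_{L^2(P)}&\le\Lambda\big(rD+\sqrt2K\chi(LD+\varepsilon)\big)e^{\beta t}.\label{eq:forecast}
\end{align}
For myopic agents, all times in the hypotheses and conclusions may be restricted to an interval $[0,T]$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, $\|b^s_t-h^s_t(n)\|_{L^2(P)}\le(LD+\varepsilon)e^{\beta t}$. So \eqref{eq:H} follows from Lemma \ref{lem:entropy}. In the same way,
\[
\|\varphi^i_t(m)-\varphi^i_t(n)\|_{L^2(P)}\le\Lambda rDe^{\beta t}.
\]
It remains to compare the conditional expectations of $\varphi^i_t(n)$ under $P$ and $P^n$. The variable $X:=\varphi^{i,e}_\tau(t+\tau,\omega,n_{t+\tau})$ is bounded by $K$ and measurable with respect to $\cF^{E_{i,e}}_{t+\tau}\supset\cI^i_t$. Lemma \ref{lem:pinsker} and \eqref{eq:H} give
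\[
\big\|\E_P[X|\cI^i_t]-\E_{P^n}[X|\cI^i_t]\big\|_{L^2(P)}\le\sqrt2K\chi(LD+\varepsilon)e^{\beta(t+\tau)}.
\]
Averaging over $e$ and $\tau$ proves \eqref{eq:forecast}.
\end{proof}

The case $P=P^m$, $\varepsilon=0$ of \eqref{eq:forecast} reads
\begin{equation}\label{eq:contraction}
\|\Gamma m-\Gamma n\|_{P^m}\le\vartheta_0\|m-n\|_{P^m}.
\end{equation}
The norm depends on $m$, so Banach's fixed point theorem does not apply directly.

\subsection{Existence and Uniqueness Theorem}

\begin{theorem}[Bounded Coefficients]\label{thm:bounded}
Under Assumption \ref{ass:bounded}, the system \eqref{eq:system} has a unique weak solution.
\end{theorem}

\begin{proof}
Let $(P^m,m)$ and $(P^n,n)$ be weak solutions. Both measures are equivalent to $R$ on each $\cF^A_t$ with $A$ finite, so $\|m-n\|_{P^m}\le2K$. By \eqref{eq:contraction} this norm vanishes, and then \eqref{eq:H} gives $P^m=P^n$.

For existence, put $m_0:=0$, $m_{l+1}:=\Gamma m_l$, $P_l:=P^{m_l}$ and $D_l:=\|m_l-m_{l+1}\|_{P_l}$. Fix $i$ and $t$, and let $p_l$ be the density of $P_l$ with respect to $R$ on $\cF^{O_i}_t$. The squared Hellinger distance is at most the relative entropy, so \eqref{eq:H} yields
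\[
\|\sqrt{p_l}-\sqrt{p_{l+1}}\|_{L^2(R)}\le\chi LD_le^{\beta t}.
\]
The variable $X:=m^i_{l+1,t}-m^i_{l+2,t}$ is $\cF^{O_i}_t$-measurable and bounded by $2K$. Hence, by \eqref{eq:contraction},
\[
\|X\|_{L^2(P_{l+1})}\le\|X\|_{L^2(P_l)}+2K\|\sqrt{p_l}-\sqrt{p_{l+1}}\|_{L^2(R)}\le(\vartheta_0+2KL\chi)D_le^{\beta t}.
\]
By \eqref{eq:constants}, $D_l\le K\vartheta^l$. The Cauchy--Schwarz inequality and Lemma \ref{lem:girsanov} transfer this bound to the fixed measure $R$:
\[
\E_R|m^i_{l,t}-m^i_{l+1,t}|\le e^{\beta t}D_l\,(\E_Rp_l^{-1})^{1/2}\le K\vartheta^le^{(\beta+kM^2/2)t}.
\]
Thus $m^i_{l,t}$ converges $R$-a.s.\ for each $i$ and $t$. Let $m^i$ be the limit where it exists and zero elsewhere. Then $m$ is a profile bounded by $K$, and the convergence holds in $L^1(R)$, uniformly in $i$ and locally uniformly in $t$. By Lemma \ref{lem:girsanov} again,
\[
\E_{P^m}|m^i_t-m^i_{l,t}|^2\le e^{kM^2t/2}\big(8K^3\,\E_R|m^i_t-m^i_{l,t}|\big)^{1/2}.
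\]
For large $t$, the weighted difference is at most $2Ke^{-\beta t}$. Consequently $\|m-m_l\|_{P^m}\to0$. Finally, \eqref{eq:contraction} gives $\|\Gamma m-m_{l+1}\|_{P^m}\to0$, so $\Gamma m=m$.
\end{proof}

\subsection{Existence and Uniqueness for Unbounded Coefficients}

\begin{theorem}[Sub-Gaussian Coefficients]\label{thm:unbounded}
Under Assumption \ref{ass:subg}, the system \eqref{eq:system} has a unique weak solution.
\end{theorem}

\noindent\emph{Proof Outline.} Truncating the coefficients at level $M$ introduces an error of order $e^{-cM^2}$. Lemma \ref{lem:compare} amplifies it by a factor of order $e^{\gamma M^2t}$. On a short interval the truncated solutions therefore converge, and they converge to every solution of the original system. The argument is then restarted with the past absorbed into $\xi$.

\begin{proof}
Fix $T$. The constants $C,c>0$ below depend only on $k,L,r$ and $C_T$. For $M\in\bN\cup\{\infty\}$, let \emph{model $M$} be obtained by composing every term with the projection $\Pi_M$ onto the ball of radius $M$. This does not increase $L$ or $r$. For finite $M$, Theorem \ref{thm:bounded} provides a solution $(Q_M,n_M)$.

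\emph{Step 1: moments.} Let $(P,m)$ solve one of these models on a subinterval $[0,T']$ of $[0,T]$, and fix $t\le T'$. The variables $a^i:=|m^i_t|$ satisfy $a\le a_0+r\mathcal Ta$, where
\[
a_0^i:=\E_P\Big[\sum_e\kappa^i_e|\varphi^{i,e}_0(t,\omega,0)|\,\Big|\,\cI^i_t\Big],\qquad
(\mathcal Ta)^i:=\E_P\Big[\sum_e\kappa^i_e\sum_jw^{i,e}_ja^j\,\Big|\,\cI^i_t\Big],
\]
and $w^{i,e}$ are the weights of $\varphi^{i,e}_0$. The operator $\mathcal T$ is positive and does not increase $\sup_i\|a^i\|_{L^p(P)}$ for any $p\ge1$. By Definition \ref{def:weak} i), $r^l\mathcal T^la\to0$ in $L^2(P)$. Hence $a\le\sum_{l\ge0}r^l\mathcal T^la_0$, and $\|m^i_t\|_{L^p(P)}\le C_T\sqrt p/(1-r)$.

It follows that every untruncated term $X$, evaluated at $m_t$, satisfies $\|X\|_{L^p(P)}\le C\sqrt p$ for $p\ge2$. It thus has Gaussian tails, and
\begin{equation}\label{eq:tail}
\|X-\Pi_MX\|_{L^2(P)}\le\varepsilon_M:=Ce^{-cM^2}.
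\end{equation}

\emph{Step 2: comparison.} Suppose that $(P,m)$ solves a model $M'\ge M$, where $M$ is finite. Choose $\gamma>k$ so that
\[
\eta:=\sqrt{\frac{k}{\gamma-k}}\le\frac{1-r}{4(L+1)}.
\]
Model $M$ satisfies Assumption \ref{ass:bounded} with $K=M$ and $\beta=\gamma M^2$, and $\sqrt2K\chi=\eta$. By \eqref{eq:tail}, the coefficients of models $M'$ and $M$, evaluated at $m$, differ by at most $\varepsilon_M$ in $L^2(P)$. Apply Lemma \ref{lem:compare} to model $M$ on $[0,T']$, with $n=n_M$. The finite number $D=\|m-n_M\|_P$ satisfies
\[
D\le\varepsilon_M+rD+\eta(LD+\varepsilon_M),
\]
so $D\le4\varepsilon_M/(1-r)$. Put $t_0:=T\wedge c/(2\gamma)$. For $t\le t_0\wedge T'$,
\begin{equation}\label{eq:trunc}
\|m^i_t-n^i_{M,t}\|^2_{L^2(P)}\le Ce^{-cM^2},\qquad H_A(t;P|Q_M)\le C|A|e^{-cM^2}.
\end{equation}

\emph{Step 3: uniqueness on $[0,t_0]$.} Let $(P,m)$ solve the original system on $[0,t_0]$. By \eqref{eq:trunc} and Pinsker's inequality, $Q_M\to P$ in total variation on every $\cF^A_{t_0}$ with $A$ finite. This determines $P$. Also $n^i_{M,t}\to m^i_t$ in $L^2(P)$, which determines $m$.

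\emph{Step 4: existence on $[0,t_0]$.} Apply \eqref{eq:trunc} to $(P,m)=(Q_{M+1},n_{M+1})$. On each $\cF^A_{t_0}$ the measures $Q_M$ converge in total variation, with error $O(e^{-cM^2/2})$. The limits extend to a measure $P$ on $\cF_{t_0}$. Markov's inequality under $Q_{M+1}$ and this error bound give
\[
P\big(|n^i_{M+1,t}-n^i_{M,t}|>e^{-cM^2/4}\big)\le Ce^{-cM^2/2}.
\]
By the Borel--Cantelli lemma, there is a profile $m$ with $n^i_{M,t}\to m^i_t$ $P$-a.s.\ for all $i$ and $t\le t_0$.

Suppose that $\cF^A_{t_0}$-measurable variables $X_M$ converge $P$-a.s.\ to $X$ and that $\E_{Q_M}|X_M|^2\le C$. Then the law of $X_M$ under $Q_M$ converges weakly to that of $X$ under $P$. Hence $\E_P|X|^2\le C$ and $\E_{Q_M}X_M\to\E_PX$. By Step 1, this applies to $n^i_{M,t}$ and to each truncated term evaluated at $n_{M,t}$. It still applies after multiplication by a bounded variable that depends on $\xi$ and finitely many signals. The bounds are uniform in $e$ and $t$, so the limits may be summed over $e$ and integrated in time. Therefore \eqref{eq:mp} and the identities
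\[
\E[F\,m^i_t]=\E[F\,\varphi^i_t(m)],\qquad F\text{ bounded and }\cI^i_t\text{-measurable},
\]
pass from $(Q_M,n_M)$ in model $M$ to $(P,m)$ in the original model. So $(P,m)$ is a solution on $[0,t_0]$.

\emph{Step 5: continuation.} Suppose that there is a unique solution $(P_1,m)$ on $[0,t_1]$, where $t_1<T$. Define a new model with exogenous variable $\tilde\xi:=(\xi,Y_{\cdot\wedge t_1})$ distributed according to $P_1$, signals $\tilde Y:=Y_{t_1+\cdot}-Y_{t_1}$, and exogenous information $\tilde\cG^i_t:=\cG^i_{t_1+t}\vee\cI^i_{t_1}$. Its terms are the old ones, shifted in time and evaluated on the concatenated path. They satisfy the assumptions on $[0,T-t_1]$ with the same $k,L,r$ and $C_T$, because the $\Theta^f_t$ depend only on $\xi$. Under concatenation, solutions of the new model on $[0,u]$ correspond exactly to solutions of the old model on $[0,t_1+u]$. Steps 3 and 4 therefore extend existence and uniqueness to $(t_1+t_0)\wedge T$.

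Finitely many repetitions reach $T$. The solutions for different $T$ are consistent by uniqueness, and they define the solution on $[0,\infty)$.
\end{proof}

Uniqueness among all profiles identifies the solution of a linear model without any computation. The argument is the classical characterisation of Gaussian laws by rotation of two independent copies, as used for example in \cite{Lieb}.

\begin{corollary}[Linear Gaussian Models]\label{cor:gauss}
Let Assumption \ref{ass:subg} hold. Suppose that $\pi$ is a centred Gaussian measure on a separable Fr\'echet space, and that each $\cG^i_t$ is generated by continuous linear functionals. Suppose that every term is a continuous linear function of $(\xi,x)$ that does not depend on $Y$. Then $(\xi,Y,m)$ is jointly Gaussian, and $m^i_t$ belongs to the closed linear span of the variables generating $\cI^i_t$.
\end{corollary}

\begin{proof}
Form a doubled model, with two independent copies of $\xi$ and two copies of each signal. Agent $i$ observes both copies of her information and forecasts both targets. This model satisfies the same assumptions with $2k$ and $2d$ in place of $k$ and $d$. Two independent copies of the original solution solve it.

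Rotate the two copies of $(\xi,Y,W,m)$ by the angle $45^\circ$. This preserves the law of $(\xi,W)$ and each agent's filtration, and it commutes with the coefficients. The result is again a solution, so it has the same law by Theorem \ref{thm:unbounded}. Let $X$ be any finite vector of linear functionals of $\xi$ and values of $Y$ and $m$. Then $(X_1+X_2)/\sqrt2$ has the law of $X$ for independent copies $X_1,X_2$. As $X$ is square integrable, it is centred Gaussian by the central limit theorem. The last assertion follows because $m^i_t=\E[m^i_t|\cI^i_t]$ and Gaussian conditional expectations are linear.
\end{proof}

\section{Pathwise Uniqueness}

A path-dependent equation with bounded drift can be unique in law and have no strong solution, as in Tsirelson's example \cite{Tsirelson}. Measurable dependence of the terms on $Y$ must therefore be removed. The forecasts remain path functionals of $Y$, about whose regularity nothing has been assumed.

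\begin{assumption}\label{ass:strong}
The sets $S$ and $V$ are finite, Assumption \ref{ass:bounded} holds, and the terms depend on $\omega$ only through $\xi$.
\end{assumption}

\begin{definition}[Pathwise Uniqueness]
Consider a filtered probability space on which $\xi\sim\pi$ is measurable at time zero and $W$ is a Brownian motion. \emph{Pathwise uniqueness} holds if, on every such space, any two adapted solutions of \eqref{eq:system} with these inputs have indistinguishable signals.
\end{definition}

\begin{theorem}\label{thm:strong}
Under Assumption \ref{ass:strong}, pathwise uniqueness holds for \eqref{eq:system}, and the weak solution is strong.
\end{theorem}

In the rest of this section $(P,m)$ is the solution of Theorem \ref{thm:bounded}, with $|m^i|\le K$ everywhere.

\subsection{Auxiliary Lemma}

For $s\in S$ and a bounded integrable $g:[0,\infty)\to\bR$, let $\Psi_{s,g}:\Omega\to\Omega$ add $\int_0^\cdot g(u)\,du$ to the coordinate $Y^s$. A shifted equilibrium profile turns out to be an approximate fixed point of $\Gamma$, so the contraction estimate yields regularity.

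\begin{lemma}[Shift Estimate]\label{lem:shift}
If $\|g\|_{L^1}\le\varepsilon$, then
\[
\|m\circ\Psi_{s,g}-m\|_P\le\frac{K(e^{2M\varepsilon}-1)}{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Fix $s$ and write $m^g:=m\circ\Psi_{s,g}$. Let $\delta\le2K$ be the supremum of $\|m^g-m\|_P$ over bounded $g$ with $\|g\|_{L^1}\le\varepsilon$. Fix such a $g$, an agent $i$ and a time $t$. If $s\notin O_i$, then $m^{g,i}_t=m^i_t$. Assume that $s\in O_i$. Replacing $g$ by $g\one_{[0,t]}$ does not change $m^{g,i}_t$, so assume also that $g$ vanishes after $t$.

Let $\hat P$ be the image of $P$ under $\Psi_{s,g}^{-1}$. The shift preserves $\cI^i_t$, and $\varphi^i_t(m)\circ\Psi_{s,g}=\varphi^i_t(m^g)$ by Assumption \ref{ass:strong}. Hence
\[
m^{g,i}_t=\E_{\hat P}[\varphi^i_t(m^g)\mid\cI^i_t].
\]
The drift of $\hat P$ is $h(m^g)$ with $g$ subtracted from coordinate $s$. By Lemma \ref{lem:girsanov}, with $Q:=P^{m^g}$,
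\[
\frac{d\hat P}{dQ}=\exp\Big(-\int_0^tg\,dY^s-\frac12\int_0^tg^2\,du\Big)\,\zeta,\qquad
\zeta:=\exp\int_0^tg(u)\,h^s_u(m^g)\,du.
\]
This holds on $\cF_u$ for every $u\ge t$, and thus on $\cF_\infty$. The first factor is $\cI^i_t$-measurable, so it cancels in Bayes' formula. The second satisfies $e^{-M\varepsilon}\le\zeta\le e^{M\varepsilon}$. Therefore, almost surely,
\[
|m^{g,i}_t-(\Gamma m^g)^i_t|=\bigg|\E_Q\bigg[\varphi^i_t(m^g)\Big(\frac{\zeta}{\E_Q[\zeta|\cI^i_t]}-1\Big)\,\bigg|\,\cI^i_t\bigg]\bigg|\le K(e^{2M\varepsilon}-1).
\]
By \eqref{eq:contraction}, $\|(\Gamma m^g)^i_t-m^i_t\|_{L^2(P)}\le\vartheta\delta e^{\beta t}$. Taking suprema gives $\delta\le K(e^{2M\varepsilon}-1)+\vartheta\delta$.
\end{proof}

It matters that the bound involves the $L^1$ norm of $g$ and not the Cameron--Martin norm. This makes the directional derivatives square summable.

\subsection{Proof of the Pathwise Uniqueness Theorem}

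\paragraph{Proof Outline.}
\begin{itemize}
\item[] \emph{Step 1.} Approximate $m$ by smooth functions of finitely many increments of $Y$.
\item[] \emph{Step 2.} Bound their gradients uniformly by Lemma \ref{lem:shift}.
\item[] \emph{Step 3.} Integrate the gradients along the segment joining two solutions.
\item[] \emph{Step 4.} Apply Gronwall's inequality path by path.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix $T$ and work on $[0,T]$. Constants $C$ do not depend on $n$.

\emph{Step 1.} Divide $[0,T]$ into $n$ intervals $J$ of length $T/n$. Put $g_J:=|J|^{-1/2}\one_J$ and $Z_{s,J}(Y):=\int g_J\,dY^s$. Let $[Y]$ be the piecewise linear interpolation of $Y$ on this partition, let $\rho:=1-1/n$, and let $B$ be an $\bR^S$-valued Brownian motion. Define
\[
(A_nF)(\xi,Y):=\E_B\,F\big(\xi,\ \rho[Y]+\sqrt{1-\rho^2}\,[B]+B-[B]\big).
\]
The Markov operator $A_n$ preserves $R$, so it is a contraction on every $L^p(R)$, including for Hilbert space valued functions. Moreover $A_nF\to F$ in $L^2(R)$. This is clear for bounded continuous $F$, and follows in general by density.

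Since $m_t$ is bounded and $\rho<1$, one has $A_nm_t=f_{n,t}(\xi,Z(Y))$ with $f_{n,t}$ smooth in its second argument. By adaptedness, $f_{n,t}$ depends only on those $Z_{s,J}$ with $J\subset[0,t+T/n]$. Finally,
\begin{equation}\label{eq:commute}
(A_nF)\circ\Psi_{s,ag_J}=A_n(F\circ\Psi_{s,\rho ag_J}),\qquad a\in\bR.
\end{equation}

\emph{Step 2.} For $a>0$, let
\[
N_{n,a}:=\Big(\sum_{s,J}\int_0^Ta^{-2}\,|m_t\circ\Psi_{s,\rho ag_J}-m_t|^2\,dt\Big)^{1/2}.
\]
As $\sum_J\|g_J\|_{L^1}^2=T$, Lemma \ref{lem:shift} gives $\limsup_{a\to0}\E_PN_{n,a}^2\le C$. Let $p$ be the density of $P$ with respect to $R$ on $\cF_T$. By H\"older's inequality,
\[
\E_RN_{n,a}^{3/2}\le(\E_PN_{n,a}^2)^{3/4}(\E_Rp^{-3})^{1/4},
\]
and the last factor is finite by Lemma \ref{lem:girsanov}. By \eqref{eq:commute} and the contraction property, the difference quotients of $f_{n,t}$ obey the same bound in $L^{3/2}(R)$. Letting $a\to0$, Fatou's lemma shows that
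\begin{equation}\label{eq:gradient}
\|N_n\|_{L^{3/2}(R)}\le C,\qquad N_n(\xi,Y):=\Big(\int_0^T|\nabla f_{n,t}(\xi,Z(Y))|^2\,dt\Big)^{1/2}.
\end{equation}

\emph{Step 3.} Let $Y$ and $\bar Y$ be the signals of two solutions with the same $\xi$ and $W$. By Theorem \ref{thm:bounded}, both solve
\begin{equation}\label{eq:sde}
dY_t=h_t(m)(\xi,Y)\,dt+dW_t.
\end{equation}
Thus $Y-\bar Y=\int_0^\cdot u_t\,dt$, where $u$ is bounded and $|u_t|\le C|m_t(\xi,Y)-m_t(\xi,\bar Y)|$. Put $x(t):=\int_0^t|u_v|^2dv$.

For $\lambda\in[0,1]$, the process $Y^\lambda:=\lambda Y+(1-\lambda)\bar Y$ is $W$ plus an adapted drift with coordinates bounded by $M$. Project this drift onto the filtration of $(\xi,Y^\lambda)$. Lemma \ref{lem:girsanov} then shows that the law of $(\xi,Y^\lambda)$ has a density bounded in $L^3(R)$, uniformly in $\lambda$. Set
\[
G^n_t:=\int_0^1|\nabla f_{n,t}(\xi,Z(Y^\lambda))|\,d\lambda.
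\]
The inequalities of Minkowski and H\"older, together with \eqref{eq:gradient}, give
\begin{equation}\label{eq:tight}
\E\Big(\int_0^T(G^n_t)^2\,dt\Big)^{1/2}\le\int_0^1\E N_n(\xi,Y^\lambda)\,d\lambda\le C.
\end{equation}
By Bessel's inequality, the sum of $|Z_{s,J}(Y)-Z_{s,J}(\bar Y)|^2$ over $s\in S$ and $J\subset[0,t+T/n]$ is at most $x(t)+C/n$. The fundamental theorem of calculus therefore yields
\[
|A_nm_t(\xi,Y)-A_nm_t(\xi,\bar Y)|^2\le(G^n_t)^2\big(x(t)+C/n\big).
\]

\emph{Step 4.} Let $e^n_t:=|m_t-A_nm_t|(\xi,Y)+|m_t-A_nm_t|(\xi,\bar Y)$. By Step 1, boundedness and $P\ll R$, the integral $\int_0^T(e^n_t)^2dt$ tends to zero in probability. Step 3 gives $x'\le C(G^n)^2(x+C/n)+C(e^n)^2$, so
\[
x(T)\le C\Big(\frac1n+\int_0^T(e^n_t)^2\,dt\Big)\exp\Big(C\int_0^T(G^n_t)^2\,dt\Big).
\]
The first factor tends to zero in probability, and the second is tight by \eqref{eq:tight}. Hence $x(T)=0$ a.s., and $Y=\bar Y$.

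The argument applies to any two solutions of \eqref{eq:sde}. That equation has the weak solution $P$, which is therefore strong by the Yamada--Watanabe theorem, see \cite{Kurtz}.
\end{proof}

\section{Sharpness of the Assumptions}

In both examples $\xi=\theta$ is uniform on $\{-1,1\}$, and $\Pi$ is the projection onto $[-1,1]$.

The first example has one signal and two agents. Agent $1$ knows $\theta$ and sees no signal. Agent $2$ sees only the signal. For $L,\tau>0$ and $r\in(0,1)$, set
\begin{equation}\label{eq:example}
h_t=L\,\Pi(m^1_t)\one_{t\le\tau},\qquad\varphi^1_t=r\,\Pi(m^2_{t+\tau}),\qquad\varphi^2_t=\theta.
\end{equation}

\begin{proposition}[Looking Too Far Ahead]\label{prop:patient}
The model \eqref{eq:example} has a unique weak solution if
\[
L^2\tau<\frac{\log(2/(1+r))}{1+36(1-r)^{-2}},
\]
and at least two weak solutions if $L^2\tau\ge4/r^2$.
\end{proposition}

\begin{proof}
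Here $k=K=1$, $M=L$ and $\nu=\delta_\tau$. The choice $\beta=L^2(1+36(1-r)^{-2})$ gives $\vartheta=e^{\beta\tau}(1+r)/2$, so the first claim follows from Theorem \ref{thm:bounded}.

For the second, try $m^1_t=a\theta$ with $a\in[0,r]$. Then $m^2_t=\tanh(LaY_{t\wedge\tau})$. By symmetry $\E[m^2_{t+\tau}|\theta]=\theta F(a)$, where
\[
F(a):=\E[\theta m^2_\tau]=1-\E(\theta-m^2_\tau)^2.
\]
This gives a solution exactly when $a=rF(a)$, which holds for $a=0$. The function $F$ is continuous and at most $1$. Comparison with the best linear estimator of $\theta$ gives $F(a)\ge L^2\tau a^2/(1+L^2\tau a^2)$. If $L^2\tau\ge4/r^2$, then $rF(r/2)\ge r/2$ and $rF(r)\le r$. So there is a second root in $[r/2,r]$.
\end{proof}

In the second example $S=V=\bN$ and $O_i=\{i\}$, and no agent has exogenous information. Let $L_i>0$ satisfy $\sigma:=\sum_i1/L_i<\infty$. Put $t_i:=\sum_{j\ge i}2\sigma/L_j$ and $J_i:=(t_{i+1},t_i]$, and set
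\begin{equation}\label{eq:example2}
h^i_t=L_i\,\Pi(m^{i+1}_t)\one_{J_i}(t),\qquad\varphi^i_t=\theta.
\end{equation}
The agents are myopic, $r=0$, and every coefficient is bounded and Lipschitz. Only the uniformity in $i$ is missing.

\begin{proposition}[Information from Infinity]\label{prop:infinity}
The model \eqref{eq:example2} has the weak solution $(R,0)$. It has another, in which $\E(m^i_t)^2\ge1/2$ for all $i$ and $t\ge t_i$.
\end{proposition}

\begin{proof}
The first claim is immediate. Put $\gamma_i:=L_i^2|J_i|$, so that $\sum_i1/\gamma_i=1/2$. For a law $\mu$ on $[-1,1]$, take $X\sim\mu$ and an independent standard normal $N$. Let $\mathcal R_i\mu$ be the law of $\E[X\mid\sqrt{\gamma_i}X+N]$. By Bayes' formula, $\mathcal R_i$ is weakly continuous. It preserves the mean. It lowers the second moment by at most $1/\gamma_i$, because $X+N/\sqrt{\gamma_i}$ estimates $X$ with that mean square error.

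Apply $\mathcal R_i\circ\dots\circ\mathcal R_n$ to the law of $\theta$, and let $n\to\infty$ along a diagonal subsequence. This gives centred laws $\mu_i=\mathcal R_i\mu_{i+1}$ with second moments at least $1/2$. By Kolmogorov's theorem there are variables $X_i\sim\mu_i$ and standard normals $N_i$, with $N_i$ independent of $(X_j,N_j)_{j>i}$, such that
\[
Z_i:=\sqrt{\gamma_i}\,X_{i+1}+N_i,\qquad X_i=\E[X_{i+1}\mid Z_i].
\]
The sequence $(X_i)$ is a bounded martingale for $\sigma(Z_1,\dots,Z_i)$, with a limit $X_\infty$. Using independent randomness, draw $\theta\in\{-1,1\}$ with conditional mean $X_\infty$. Then $\theta$ is uniform, $\E[\theta|Z_i]=X_i$, and $N_i$ is independent of $(\theta,(X_j,N_j)_{j>i})$.

Complete each $N_i$, with further independent randomness, to a Brownian motion $W^i$ whose increment over $J_i$ is $|J_i|^{1/2}N_i$. Let $dY^i_t=L_iX_{i+1}\one_{J_i}(t)\,dt+dW^i_t$ and $m^i_t:=\E[\theta|\cI^i_t]$. Then $m^i_t=X_i$ for $t\ge t_i$, so the drift of $Y^i$ is $h^i(m)$. The independence just noted makes the $W^i$ independent Brownian motions in the filtration of $(\theta,Y)$.
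\end{proof}

\appendix
\section{Appendix}

Two standard facts are recorded in the form in which they are used.

\begin{lemma}[Conditional Pinsker Inequality]\label{lem:pinsker}
Let $\cB\subset\cA$ be $\sigma$-algebras. Let $H_\cB\le H_\cA<\infty$ be the relative entropies of $P$ with respect to $Q$ on them. If $X$ is an $\cA$-measurable random vector with $|X|\le M$, then
\[
\E_P\big|\E_P[X|\cB]-\E_Q[X|\cB]\big|^2\le2M^2(H_\cA-H_\cB).
\]
\end{lemma}

\begin{proof}
Let $Z=dP/dQ$ on $\cA$. On the set $\{\E_Q[Z|\cB]>0\}$, which has full $P$-measure, put $\zeta:=Z/\E_Q[Z|\cB]$. The difference of conditional expectations equals $\E_Q[X(\zeta-1)|\cB]$. The inequality $3(x-1)^2\le(2x+4)(x\log x-x+1)$ and the conditional Cauchy--Schwarz inequality give
\[
\E_Q\big[|\zeta-1|\,\big|\,\cB\big]^2\le2\,\E_Q[\zeta\log\zeta|\cB]=2\,\E_P[\log\zeta|\cB].
\]
It remains to note that $\E_P\log\zeta=H_\cA-H_\cB$.
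\end{proof}

\begin{lemma}[Densities of Finite Marginals]\label{lem:girsanov}
Let $P$ have drift $b$, let $Q$ have a drift $c$ with $|c^s|\le M$, and let $A\subset S$ be finite. Put $\hat b_t:=\E_P[b^A_t|\cF^A_t]$ and $\hat c_t:=\E_Q[c^A_t|\cF^A_t]$. On $\cF^A_t$, one has $P\ll R$, and $Q$ is equivalent to $R$ with density
\[
q=\exp\Big(\int_0^t\hat c\cdot dY^A-\frac12\int_0^t|\hat c|^2\,du\Big).
\]
Moreover $\E_Rq^p\le\exp(p(p-1)|A|M^2t/2)$ for $p\notin(0,1)$, and
\[
H_A(t;P|Q)=\frac12\int_0^t\E_P|\hat b_u-\hat c_u|^2\,du.
\]
\end{lemma}

\begin{proof}
Two results from \cite[Chapter 7]{LS} are used, conditionally on $\xi$. By the innovation theorem, $\hat W:=Y^A-\int_0^\cdot\hat b\,du$ is an $\bF^A$-Brownian motion under $P$. Next, a Brownian motion with an a.s.\ square integrable drift, adapted to the filtration of the process itself, has a law that is absolutely continuous with respect to Wiener measure. Almost surely under that law, the density is the Girsanov exponential of the drift. Applied to $P$ and $Q$, these results give the first claims.

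The moment bound follows by writing $q^p$ as an exponential martingale times $\exp(\frac12p(p-1)\int_0^t|\hat c|^2du)$. Finally, $P$-a.s.\ on $\cF^A_t$,
\[
\log\frac{dP}{dQ}=\int_0^t(\hat b-\hat c)\cdot d\hat W+\frac12\int_0^t|\hat b-\hat c|^2\,du,
\]
and the stochastic integral has mean zero.
\end{proof}

\end{document}
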